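\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\operatorname{SL}_2}
\newcommand{\MM}{\operatorname{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\rn}{\mathrm n}
\newcommand{\ra}{\mathrm a}
\newcommand{\rx}{\mathrm x}
\newcommand{\ry}{\mathrm y}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\bs}{\backslash}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

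\title{Discrete averages of $\SL(\R)$ Poincar\'e series via the wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Grimmelt and Merikoski on determinant equations with a weight invariant under a congruence subgroup. When its ranges are dilated, the relevant Poincar\'e series satisfies a wave equation. This transports a trivial $L^2$ bound from short ranges to long ones, and Sobolev's inequality finishes the proof. No trace formula, spectral large sieve or special function is used. The argument also gives the version with characters and general determinants, without loss in the conductor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Since the work of Deshouillers and Iwaniec \cite{DI}, solutions of $ad-bc=1$ under congruence conditions have usually been counted through sums of Kloosterman sums. Grimmelt and Merikoski \cite{GM1} obtained better uniformity in several such problems by working directly on $G=\SL(\R)$. For example, the sum of $d(n)d(n+1)$ over $n\equiv r \pmod \ell$ counts integer matrices in $G$ with $bc\equiv r\pmod \ell$. These form a union of many cosets of $\Gamma_2(\ell,\ell)$, where
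\[
\Gamma_2(q_1,q_2):=\big\{\sm abcd\in\SL(\Z):\ q_1\mid b,\ q_2\mid c\big\},
\]
and one gains by treating all the cosets together. The purpose of this paper is to give a simpler proof of their main theorem. It concerns the following class of weights.

\begin{definition}[Dyadic weights]
Let $C^J_\delta(A,C,D)$ be the set of $f\in C^J(\R^3)$ that vanish unless $|a|\in[A,2A]$, $|c|\in[C,2C]$, $|d|\in[D,2D]$, and satisfy
\[
|\partial_a^i\partial_c^j\partial_d^k f(a,c,d)|\le(\delta A)^{-i}(\delta C)^{-j}(\delta D)^{-k}\qquad(i+j+k\le J).
\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $q_1,q_2\in\Z_{>0}$ and $\Gamma=\Gamma_2(q_1,q_2)$. Let $\cM\subseteq G$ be a finite union of cosets $\Gamma\tau$, and let $\alpha:\cM\to\C$ be left $\Gamma$-invariant. Let $A,C,D,\delta>0$ and $f\in C^5_\delta(A,C,D)$. For $g=\sm abcd$ put $F(g)=f(a,c,d)$ and $|g|=|a|+|b|C/D+|c|D/C+|d|$. Then
\[
\bigg|\sum_{g\in\cM}\alpha(g)F(g)-\frac1{|\Gamma\bs G|}\sum_{\tau\in\Gamma\bs\cM}\alpha(\tau)\int_GF(g)\dd g\bigg|\ll\cL\sqrt{AD\,\cK\,\cR}
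\]
with an absolute implied constant, where $\theta=7/64$ and
\begin{align*}
\cK&=\sum_{\substack{g\in\cM^{-1}\cM\\|g|\le6}}\Big|\sum_{\substack{\tau\in\Gamma\bs\cM\\\tau g\in\cM}}\alpha(\tau)\overline{\alpha(\tau g)}\Big|,\\
\cR&=\bigg(1+\Big(\frac{CD}{q_2}\Big)^{2\theta}\bigg)\bigg(1+\Big(\frac C{Aq_2}\Big)^{1-2\theta}\bigg)+\frac A{Cq_1},\\
\cL&=\delta^{-5}\Big(1+\frac1{AD}\Big)^2\log\Big(2+\frac{CD}{q_2}\Big).
\end{align*}
\end{theorem}

This contains \cite[Theorem 1.1]{GM1}, which has the same $\cK$ and $\cR$. That theorem assumes $f\in C^7_\delta(A,C,D)$ and $AD>\delta$, and then $\cL\ll_\eps(\delta^{-5}+\delta^{-7})Z^\eps$ with $Z=\max\{A^{\pm1},C^{\pm1},D^{\pm1}\}$. Theorem \ref{thm:det} below recovers the more technical \cite[Theorem 10.1]{GM1}, from which the applications in that paper are derived.

\subsection{Proof sketch of Theorem \ref{thm:main}}
Throughout we write
\[
X=AD,\qquad V=\frac{CD}{q_2},\qquad W=\frac A{Cq_1},\qquad\rho(V)=(1+V)^\theta(1+V/X)^{1/2-\theta},
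\]
so that $\cR\asymp\rho(V)^2+W$. By Sobolev's inequality and duality it suffices to bound the variance of the Poincar\'e series $\sum_{\gamma\in\Gamma}F(\gamma g)$ by about $X\cR$. We split this series into an incomplete Eisenstein series and a remainder. Counting bottom rows bounds their squared norms by $XW(1+V)$ and $X(1+V)$. This is already enough if $V\le1$ or $X\le1$.

To go further, multiply $A,C,D$ by $e^{t/2}$ and divide the series by $e^{t/2}$. The result solves the wave equation for the Casimir operator, up to a source term of relative size $(Xe^t)^{-1}$. We start at the last time at which the count is good enough and solve up to $t=0$. The spectral gap limits the growth to about $e^{\theta T}$ in time $T$, which produces $\rho(V)$. The Eisenstein part has no exceptional spectrum, so $W$ loses only a logarithm.

\subsection{Comparison to the literature}
The proof in \cite{GM1} expands the series in automorphic forms of all weights. It then needs bounds for Whittaker functions, a pre-trace formula on $G$ with a positive test function, and the regular and exceptional large sieve inequalities, which rest on Kuznetsov's formula.

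The simplest earlier treatment we know is the sequel \cite{GM2}. It dispenses with the large sieve, but still uses the pre-trace formula, a decomposition by left and right weights, estimates for spherical functions, and bounds for convolution kernels. None of these is needed here. The main theorem of \cite{GM2} allows weights on both sides of the kernel, a generality we do not pursue. The variant of Theorem \ref{thm:main} deduced there has a better dependence on $\theta$ in some ranges and a worse one in others, since its $\theta$-factor also multiplies $W$.

Our ingredients have clear precedents. The separation into $\cK$ and $\cR$, and the rescaling by $D/C$, come from \cite{GM1}, which builds on \cite{DFI1}. Differential equations obtained from the Casimir operator are the method of Ratner \cite{Ra} and Burger \cite{Bu}, applied to counting in \cite{CR}. Lax and Phillips \cite{LP} count lattice points with the wave equation. Our equation \eqref{eq:wave} is a time-dependent analogue of the recursion of Selberg used by Goldfeld and Sarnak \cite{GS}. That exceptional eigenvalues cost nothing below a threshold is familiar from \cite{DI,Pa,GM2}. Lemma \ref{le:count} is a form of \cite[Lemma 2.10]{Iw}, and Lemma \ref{le:mix} is Margulis' thickening argument, as in \cite{EM}. Sobolev's inequality is used in the spirit of \cite{Ga,BR}. Our contribution is to observe that the wave equation, started from the trivial bound at the right time, gives the full uniformity of the theorem.

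\subsection{Notation and structure of the paper}
We fix $\Gamma=\Gamma_2(q_1,q_2)$ and $q=q_1q_2$. Section \ref{sec:back} states the two facts that we import, the spectral gap and qualitative mixing. Section \ref{sec:var} bounds the variance, Section \ref{sec:mean} produces $\cK$, and Section \ref{sec:proof} combines the two. Section \ref{sec:det} treats general determinants and is not needed for Theorem \ref{thm:main}. For its sake we carry along a Dirichlet character $\chi$ modulo $q$ and set $\chi(\sm abcd)=\chi(d)$ on $\Gamma$. For Theorem \ref{thm:main} one takes $\chi=1$.

\section{Background on $G$ and $L^2(\Gamma\bs G,\chi)$}\label{sec:back}
\subsection{Coordinates and differential operators}
On the set $c\ne0$ we use $(a,c,d)$ as coordinates, and we normalise Haar measure by $\mathrm dg=\mathrm da\dd c\dd d/|c|$. Put
\[
\rn[u]=\sm1u01,\qquad\ra[y]=\sm{\sqrt y}00{1/\sqrt y},\qquad\Gamma_\infty=\{\rn[jq_1]:j\in\Z\}.
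\]
Then $\rn[u]g$ has coordinates $(a+cu,c,d)$. The right Lie derivatives along $\sm0100$, $\sm100{-1}$, $\sm0010$ are
\[
\rx_1=c\partial_d,\qquad\rx_2=a\partial_a+c\partial_c-d\partial_d,\qquad\rx_3=\frac{ad-1}c\partial_a+d\partial_c.
\]
They commute with left translations, and so does the Casimir operator $\Omega=-\frac14\rx_2^2-\frac12\rx_2-\rx_3\rx_1$. In terms of the commuting operators $\mathrm u=1+a\partial_a+c\partial_c$ and $\mathrm v=d\partial_d$ we have $1+\rx_2=\mathrm u-\mathrm v$ and $\rx_3\rx_1=\mathrm{uv}-\partial_a\partial_d$. Hence
\begin{equation}\label{eq:casimir}
\tfrac14-\Omega=\tfrac14(1+a\partial_a+c\partial_c+d\partial_d)^2-\partial_a\partial_d.
\end{equation}
This is a case of Capelli's identity.

\subsection{Spectral gap and mixing}
Let $L^2=L^2(\Gamma\bs G,\chi)$ be the space of square-integrable $E$ with $E(\gamma g)=\chi(\gamma)E(g)$, and denote its norm by $\|\cdot\|$. Let $L^2_0$ be the orthogonal complement of the constants if $\chi$ is principal, and all of $L^2$ otherwise. Let $\Pi$ be the orthogonal projection onto $L^2_0$. For $\kappa\in C_c(G)$ define
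\[
P[\kappa](g)=\sum_{\gamma\in\Gamma}\overline\chi(\gamma)\kappa(\gamma g).
\]
Unfolding gives
\begin{equation}\label{eq:unfold}
\langle P[\kappa],E\rangle=\int_G\kappa\overline E\dd g,\qquad\Pi P[\kappa]=P[\kappa]-\frac{\mathbf 1_{\chi\text{ principal}}}{|\Gamma\bs G|}\int_G\kappa\dd g.
\end{equation}
The operator $\Omega$ is self-adjoint on $L^2$, and its domain contains the $C^2$ functions of compact support modulo $\Gamma$.

\begin{proposition}[Spectral gap]\label{prop:gap}
The spectral subspace of $L^2_0$ on which $\Omega<1/4$ has an orthonormal basis $\cB$ of cusp forms $\varphi$ with $\Omega\varphi=(\frac14-\nu^2)\varphi$, where either $0<\nu\le\theta$ or $\nu\ge\frac12$.
\end{proposition}

Since $\Gamma$ is conjugate to $\Gamma_0(q)$, this is the classical description of the spectrum (see \cite[Section 4]{DFI2} and \cite[Chapter 11]{Iw}) together with the bound of Kim and Sarnak \cite{KS}. The values $\nu\ge\frac12$ come from holomorphic forms. Our proofs work for any $\theta\in[0,\frac12)$ for which the proposition holds. Of a cusp form we use only that it is bounded, lies in $L_0^2$, and satisfies $\int_0^{q_1}\varphi(\rn[u]g)\dd u=0$.

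\begin{proposition}[Mixing, \cite{HM}]\label{prop:HM}
If $E\in L^2$ and $\varphi\in L^2_0$, then $\langle E,\varphi(\,\cdot\,g)\rangle\to0$ as $g\to\infty$ in $G$.
\end{proposition}

\section{The variance of a Poincar\'e series}\label{sec:var}
Let $\cC^J$ be the space of $\phi\in C^J(\R^3)$ supported on $1\le|x|,|y|,|z|\le2$, and let $|\phi|_J$ be the largest sup norm of a derivative of order at most $J$. For $t\in\R$ put
\[
\phi_t(g)=e^{-t/2}\phi\Big(\frac a{Ae^{t/2}},\frac c{Ce^{t/2}},\frac d{De^{t/2}}\Big),\qquad P_t\phi=P[\phi_t].
\]
This section proves the following estimate.

\begin{proposition}\label{prop:var}
For $\phi\in\cC^3$ we have $\|\Pi P_0\phi\|\ll\sqrt{X\cR}\,\log(2+V)\,|\phi|_3$.
\end{proposition}

We split $P_t=P_t^\flat+P_t^\sharp$, where $P^\flat_t\phi$ is the Poincar\'e series of $g\mapsto q_1^{-1}\int_0^{q_1}\phi_t(\rn[u]g)\dd u$. By \eqref{eq:unfold} it is orthogonal to all cusp forms. Grouping the terms by cosets of $\Gamma_\infty$ gives
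\begin{equation}\label{eq:split}
\begin{split}
P^\flat_t\phi(g)&=\sum_{\gamma\in\Gamma_\infty\bs\Gamma}\overline\chi(\gamma)\,\frac1{q_1}\int_\R\phi_t(\rn[u]\gamma g)\dd u,\\
P^\sharp_t\phi(g)&=\sum_{\gamma\in\Gamma_\infty\bs\Gamma}\overline\chi(\gamma)\bigg(\sum_{j\in\Z}\phi_t(\rn[jq_1]\gamma g)-\frac1{q_1}\int_\R\phi_t(\rn[u]\gamma g)\dd u\bigg).
\end{split}
\end{equation}

\subsection{Lemmas}
\begin{lemma}\label{le:count}
Let $g\in G$ and $s>0$. There are $O(1+Vs)$ cosets $\gamma\in\Gamma_\infty\bs\Gamma$ for which the bottom row $(c,d)$ of $\gamma g$ satisfies $0<|c|\le2C\sqrt s$ and $|d/c|\le2D/C$.
\end{lemma}
\begin{proof}
If $\gamma g$ and $\gamma'g$ have bottom rows $(c,d)$ and $(c',d')$, then $cd'-c'd$ is the lower left entry of $\gamma\gamma'^{-1}$. It is therefore a multiple of $q_2$, and it vanishes only if $\gamma\in\pm\Gamma_\infty\gamma'$. So each slope $d/c$ occurs at most twice, and distinct slopes differ by at least $q_2/(4C^2s)$. All slopes lie in an interval of length $4D/C$.
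\end{proof}

\begin{lemma}[Trivial bound]\label{le:triv}
For $\phi\in\cC^1$ and $t\in\R$ we have
\[
\|P_t^\flat\phi\|^2\ll XW(1+Ve^t)|\phi|_1^2,\qquad\|P_t^\sharp\phi\|^2\ll X(1+Ve^t)|\phi|_1^2.
\]
\end{lemma}
\begin{proof}
Assume $|\phi|_1=1$. The function $u\mapsto\phi_t(\rn[u]g)$ is supported on a set of length at most $2A/C$, and its supremum and total variation are $O(e^{-t/2})$. So the terms of the first sum in \eqref{eq:split} are $O(We^{-t/2})$. Those of the second are bounded by the total variation, and hence are $O(e^{-t/2})$. By Lemma \ref{le:count} each sum has $O(1+Ve^t)$ nonzero terms. By unfolding, both series have $L^1$ norm $\ll\int_G|\phi_t|\dd g\ll Xe^{t/2}$. Now use $\|E\|^2\le\|E\|_\infty\|E\|_1$.
\end{proof}

The next lemma is purely qualitative. It serves to exclude the growing solutions of the wave equation when $\nu\ge\frac12$.

\begin{lemma}\label{le:mix}
For $\phi\in\cC^1$ and a cusp form $\varphi$ we have $\langle P^\sharp_t\phi,\varphi\rangle=o(e^{t/2})$ as $t\to\infty$.
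\end{lemma}
\begin{proof}
Let $\eta>0$ be small and $t\ge0$. Constants here may depend on everything except $t$ and $\eta$. The support of $\phi_t$ has measure $O(e^t)$, and all four entries are $O(e^{t/2})$ on it. Thus $\int_G|\phi_t(h^{-1}g)-\phi_t(g)|\dd g\ll\eta e^{t/2}$ for $h$ within distance $\eta$ of the identity. Averaging over such $h$ with a continuous probability density $\kappa$, we get
\[
\langle P^\sharp_t\phi,\varphi\rangle=\int_G\phi_t\overline\varphi\dd g=\int_G\phi_t(g)\int_G\kappa(h)\overline{\varphi(hg)}\dd h\dd g+O(\eta e^{t/2}).
\]
The inner integral is $\langle P[\kappa],\varphi(\,\cdot\,g)\rangle$. Since $|c|\ge Ce^{t/2}$ on the support of $\phi_t$, it is $o(1)$ there by Proposition \ref{prop:HM}. So the double integral is $o(e^{t/2})$, and $\eta$ was arbitrary.
\end{proof}

\begin{lemma}[Propagation]\label{le:wave}
Let $w(t)\in L^2$ be of class $C^2$ as a function on $\R\times G$, with compact support modulo $\Gamma$ locally uniformly in $t$. Put $R=(\partial_t^2+\Omega-\frac14)w$. Suppose that $\langle w(t),\varphi\rangle=o(e^{t/2})$ as $t\to\infty$ for each $\varphi\in\cB$. Then for $t_0\in\R$ and $T\ge0$,
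\[
\|\Pi w(t_0+T)\|\ll(1+T)e^{\theta T}\bigg(\|w(t_0)\|+\|w'(t_0)\|+\int_{t_0}^\infty\|R(s)\|\dd s\bigg).
\]
If $w(t)$ is orthogonal to $\cB$ for all $t$, the factor $e^{\theta T}$ may be omitted.
\end{lemma}
\begin{proof}
We may assume that $t_0=0$ and that the integral is finite. First project onto the spectral subspace $0<\Omega\le\Lambda$ of $L^2_0$. There $\nu=(\frac14-\Omega)^{1/2}$ is a bounded normal operator and $w''=\nu^2w+R$, so
\[
w(T)=\cosh(\nu T)w(0)+\frac{\sinh\nu T}\nu w'(0)+\int_0^T\frac{\sinh\nu(T-s)}\nu R(s)\dd s.
\]
By Proposition \ref{prop:gap} the spectrum of $\nu$ lies in $i\R\cup(0,\theta]$. All three multipliers are therefore at most $(1+T)e^{\theta T}$ in absolute value, and at most $1+T$ where $\Omega\ge\frac14$. Letting $\Lambda\to\infty$ settles the subspace $\Omega>0$, and also the last assertion.

The rest of $L^2_0$ is spanned by the $\varphi\in\cB$ with $\nu\ge\frac12$. For these we claim that
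\[
\langle w(T),\varphi\rangle=e^{-\nu T}\langle w(0),\varphi\rangle-\int_0^\infty\frac{e^{-\nu|T-s|}-e^{-\nu(T+s)}}{2\nu}\langle R(s),\varphi\rangle\dd s.
\]
Both sides solve $y''=\nu^2y+\langle R,\varphi\rangle$ and they agree at $T=0$, so they differ by a multiple of $\sinh\nu T$. Both are $o(e^{T/2})$, so that multiple is zero. The kernel in the integral lies in $[0,1]$. By the inequalities of Minkowski and Bessel, this part of $w(T)$ has norm at most $\|w(0)\|+\int_0^\infty\|R(s)\|\dd s$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:var}}
Assume $|\phi|_3=1$. On $\phi_t$ the derivative $\partial_t$ acts as $-\frac12(1+a\partial_a+c\partial_c+d\partial_d)$. Hence $\partial_t\phi_t=\psi_t$ for a fixed $\psi\in\cC^2$ with $|\psi|_2\ll1$, and \eqref{eq:casimir} becomes
\begin{equation}\label{eq:wave}
\big(\partial_t^2+\Omega-\tfrac14\big)\phi_t=\frac1{Xe^t}\,(\partial_x\partial_z\phi)_t.
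\end{equation}
These identities are preserved by left translation, so they pass to $P^\flat_t$ and $P^\sharp_t$. For either series, Lemma \ref{le:triv} thus bounds each of $w$, $w'$ and $R$ in Lemma \ref{le:wave}.

For $w(t)=P^\flat_t\phi$ the source $R$ vanishes, because the integral in \eqref{eq:split} annihilates $x$-derivatives. Starting from $t_0=\min\{t,-\log V\}$ and using the last assertion of Lemma \ref{le:wave}, we obtain
\begin{equation}\label{eq:flat}
\|\Pi P^\flat_t\phi\|\ll\sqrt{XW}\log(2+Ve^t)\qquad(t\in\R).
\end{equation}

For $w(t)=P^\sharp_t\phi$ put $Y=\max\{1,\min\{X,V\}\}$. We claim that
\[
\|\Pi P_0^\sharp\phi\|\ll(1+\log Y)\,Y^\theta\sqrt{X(1+V/Y)}.
\]
If $Y=1$, this is Lemma \ref{le:triv}. Otherwise $Y\le X$, and we use Lemma \ref{le:wave} with $T=-t_0=\log Y$, as Lemma \ref{le:mix} permits. The initial data have norm $\ll\sqrt{X(1+V/Y)}$, and
\[
\int_{t_0}^\infty\|R(s)\|\dd s\ll\int_{-\log Y}^\infty\frac{\sqrt{X(1+Ve^s)}}{Xe^s}\dd s\ll\frac YX\sqrt{X(1+V/Y)}.
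\]
The claim follows. Since $Y\le1+V$ and $V/Y\le1+V/X$, we have
\[
Y^\theta(1+V/Y)^{1/2}=(Y+V)^\theta(1+V/Y)^{1/2-\theta}\ll\rho(V).
\]
Therefore
\begin{equation}\label{eq:sharp}
\|\Pi P^\sharp_0\phi\|\ll\sqrt X\,\rho(V)\log(2+V).
\end{equation}
Adding \eqref{eq:flat} at $t=0$ completes the proof.\qed

\section{A mean value theorem on $\Gamma\bs G$}\label{sec:mean}
Let $\ry$ run over the products of at most two of the vector fields
\begin{equation}\label{eq:fields}
(D/C)\rx_1,\qquad\rx_2,\qquad(C/D)\rx_3,
\end{equation}
including the empty product.

\begin{proposition}\label{prop:mean}
Let $\cM$ be a finite union of cosets $\Gamma\tau$, let $\alpha:\cM\to\C$ satisfy $\alpha(\gamma g)=\overline\chi(\gamma)\alpha(g)$, and define $\cK$ as in Theorem \ref{thm:main}. For $E\in L^2$ of class $C^2$ we have
\[
\Big|\sum_{\tau\in\Gamma\bs\cM}\alpha(\tau)E(\tau)\Big|^2\ll\cK\sum_\ry\|\ry E\|^2.
\]
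\end{proposition}
\begin{proof}
Fix an open neighbourhood $U_0$ of the identity $I$ such that $|a|+|b|+|c|+|d|\le6$ on $U_0U_0^{-1}$. Conjugation by $\ra[D/C]$ preserves Haar measure, takes the $\rx_j$ to the fields \eqref{eq:fields}, and takes $U_0$ to a set $U$ with $|g|\le6$ on $UU^{-1}$. Put $SE(h)=\sum_\tau\alpha(\tau)E(\tau h)$, and note that $S$ commutes with each $\ry$. As $\dim G=3$, Sobolev's inequality on $U_0$ needs two derivatives. Transported to $U$, it gives
\[
|SE(I)|^2\ll\sum_\ry\int_U|S(\ry E)(h)|^2\dd h
\]
with an absolute constant. It remains to show that $S:L^2\to L^2(U)$ has norm at most $\cK^{1/2}$.

For $\kappa\in C_c(U)$, unfolding shows that the adjoint is $S^*\kappa(g)=\sum_{m\in\cM}\overline{\alpha(m)}\kappa(m^{-1}g)$. Writing $m=\tau g$, we find
\[
\|S^*\kappa\|^2=\int_U(SS^*\kappa)\,\overline\kappa\dd h=\sum_{g\in\cM^{-1}\cM}\ \sum_{\substack{\tau\in\Gamma\bs\cM\\\tau g\in\cM}}\alpha(\tau)\overline{\alpha(\tau g)}\int_G\kappa(g^{-1}h)\overline{\kappa(h)}\dd h.
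\]
The last integral vanishes unless $g\in UU^{-1}$, and its absolute value is at most $\int_U|\kappa|^2$. Hence $\|S^*\kappa\|^2\le\cK\int_U|\kappa|^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Put $\phi(x,y,z)=f(Ax,Cy,Dz)$, so that $F=\phi_0$. The fifth derivatives of $\phi$ are at most $\delta^{-5}$ and its support is bounded, so $|\phi|_5\ll\delta^{-5}$. By \eqref{eq:unfold}, the quantity to be estimated is
\[
\sum_{\tau\in\Gamma\bs\cM}\alpha(\tau)(\Pi P_0\phi)(\tau).
\]
In the variables $(x,y,z)$ the fields \eqref{eq:fields} read
\[
y\partial_z,\qquad x\partial_x+y\partial_y-z\partial_z,\qquad\frac{xz-1/X}y\partial_x+z\partial_y.
\]
They commute with $P[\,\cdot\,]$ and with $\Pi$. So for each $\ry$ there is $\psi\in\cC^3$ with
\begin{equation}\label{eq:deriv}
\ry\,\Pi P_0\phi=\Pi P_0\psi,\qquad|\psi|_3\ll\delta^{-5}(1+1/X)^2.
\end{equation}
Proposition \ref{prop:var} gives $\|\ry\,\Pi P_0\phi\|\ll\cL\sqrt{X\cR}$, and Proposition \ref{prop:mean} now gives the theorem.\qed

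\section{General determinants}\label{sec:det}
For positive integers $h,k$, let $\MM_{h,k}$ be the set of integer matrices of determinant $hk$ with $\gcd(a,c,k)=\gcd(b,d,k)=1$. For $\gcd(h,q)=1$, let $\Delta_h$ be the set of integer matrices of determinant $h$ with $q_1\mid b$ and $q_2\mid c$. Writing $a_m$ for the upper left entry of $m$, the Hecke operators on $L^2$ are
\[
\cT_hE(g)=h^{-1/2}\sum_{m\in\Gamma\bs\Delta_h}\chi(a_m)E(mg/\sqrt h).
\]
They commute with the Lie derivatives and with $\Pi$, preserve cusp forms, and satisfy $\cT_h^*=\overline\chi(h)\cT_h$; see \cite[Section 6]{DFI2}. Let $\vartheta\ge0$ be such that $\cT_h$ has norm $\ll_\eps h^{\vartheta+\eps}$ on $L^2_0$. By \cite{KS,De} we may take $\vartheta=7/64$. Given $H\ge1$, put
\[
\cS(\beta)=\|\beta\|_1W^{1/2}+\min\big\{\|\beta\|_1H^\vartheta\rho(V),\ \|\beta\|_2\,\rho(HV)\big\}.
\]
In this section implied constants may depend on $\eps$, whose value may change from line to line.

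\begin{theorem}\label{thm:det}
Let $F$, $\cL$ and $|g|$ be as in Theorem \ref{thm:main}. Let $\xi_h\in\C$ with $\xi_1=1$, and let $\alpha$ be a function on integer $2\times2$ matrices with $\alpha(mg)=\chi(a_m)\xi_h\alpha(g)$ whenever $m\in\Delta_h$ and $\gcd(h,q)=1$. Let $H,K\ge1$, and let $\beta_h$ and $\lambda_k$ be supported on $[H,2H]$ and $[K,2K]$. Put
\begin{align*}
\mathcal E(h,k)&=\sum_{g\in\MM_{h,k}}\alpha(g)F\Big(\frac g{\sqrt{hk}}\Big)-\mathbf 1_{\chi\text{ \rm principal}}\frac{\xi_h\sigma_1(h)}{|\Gamma\bs G|}\sum_{\tau\in\Gamma\bs\MM_{1,k}}\alpha(\tau)\int_GF\dd g,\\
\cK_+&=\frac1K\sum_{k_1,k_2}|\lambda_{k_1}\lambda_{k_2}|\sum_{\substack{g\in(k_1/k_2)^{1/2}G\\|g|\le10}}\Big|\sum_{\substack{\tau\in\Gamma\bs\MM_{1,k_2}\\\tau g\in\MM_{1,k_1}}}\alpha(\tau g)\overline{\alpha(\tau)}\Big|,
\end{align*}
where $\sigma_1(h)$ is the sum of the divisors of $h$. Then
\[
\sum_{\gcd(h,kq)=1}\beta_h\lambda_k\,\mathcal E(h,k)\ll\cL\,(HK)^{1/2+\eps}\sqrt{X\cK_+}\ \cS(\beta\xi).
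\]
\end{theorem}

Replacing $(A,C,D)$ by $(A,C,D)/\sqrt{HK}$ and using $|\Gamma\bs G|=\zeta(2)q\prod_{p\mid q}(1+1/p)$ gives \cite[Theorem 10.1]{GM1}, without its factors $\operatorname{cond}(\chi)^{1/4}$. The negative $h$ and $k$ allowed there reduce to positive ones by changing the sign of the bottom row. We need the following extension of Proposition \ref{prop:var}.

\begin{proposition}\label{prop:hecke}
Let $\cT=\sum\beta_h\cT_h$, summed over $h\le2H$ coprime to $q$. For $\phi\in\cC^3$ we have $\|\cT\Pi P_0\phi\|\ll H^\eps\sqrt X\,\cS(\beta)\log(2+V)|\phi|_3$.
\end{proposition}

Both proofs use Hermite's normal form. For $\gcd(h,q)=1$, every integer matrix of determinant $h$ is uniquely of the form
\begin{equation}\label{eq:hermite}
m=\sm r{jq_1}0s\gamma,\qquad rs=h,\quad0\le j<r,\quad\gamma\in\SL(\Z).
\end{equation}
Since $h\gamma=\sm s{-jq_1}0rm$, we have $m\in\Delta_h$ if and only if $\gamma\in\Gamma$.

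\subsection{Proof of Proposition \ref{prop:hecke}}
Put $\phi_{t,n}(g)=q_1^{-1}\int_\R\phi_t(\rn[u]g)e^{-2\pi inu/q_1}\dd u$. We have $\cT_hP_t\phi(g)=h^{-1/2}\sum_{m\in\Delta_h}\chi(a_m)\phi_t(mg/\sqrt h)$. By \eqref{eq:hermite}, the matrices $m/\sqrt h$ are the products $\rn[jq_1/s]\ra[r/s]\gamma$ with $rs=h$, $j\in\Z$ and $\gamma\in\Gamma_\infty\bs\Gamma$. Poisson summation in $j$ gives
\begin{equation}\label{eq:poisson}
\cT_hP_t\phi(g)=\sum_{\gamma\in\Gamma_\infty\bs\Gamma}\overline\chi(\gamma)\sum_{rs=h}\chi(r)\sum_{n\in\Z}\Phi_{r,s,n}(\gamma g),\qquad\Phi_{r,s,n}(g)=\sqrt{s/r}\,\phi_{t,ns}(\ra[r/s]g).
\end{equation}
Averaging $\phi_t$ over $\rn[u]$, $0\le u\le q_1$, removes exactly the terms $n\ne0$. So the terms $n=0$ make up $\cT_hP^\flat_t\phi$ and the others make up $\cT_hP^\sharp_t\phi$.

From the formula
\[
\phi_{t,0}(g)=\frac A{q_1|c|}\int_\R\phi\Big(x,\frac c{Ce^{t/2}},\frac d{De^{t/2}}\Big)\dd x
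\]
we see that $\Phi_{r,s,0}=\phi_{t+\log(r/s),0}$. Thus $\cT_hP^\flat_0=\sum_{rs=h}\chi(r)P^\flat_{\log(r/s)}$, and \eqref{eq:flat} yields the term $\|\beta\|_1W^{1/2}$ of $\cS(\beta)$. For $\cT\Pi P^\sharp_0\phi$, the first entry of the minimum follows from \eqref{eq:sharp} and the bound for the norm of $\cT_h$.

For the second entry we show that, for all $t\in\R$ and $\phi\in\cC^1$,
\begin{equation}\label{eq:trivH}
\|\cT P^\sharp_t\phi\|^2\ll H^\eps\|\beta\|_2^2\,X(1+HVe^t)|\phi|_1^2.
\end{equation}
This suffices. Indeed, $\cT P_t^\sharp$ inherits \eqref{eq:wave}, and Lemma \ref{le:mix} applies to $\cT^*\varphi$. So the proof of \eqref{eq:sharp} goes through with \eqref{eq:trivH} in place of Lemma \ref{le:triv} and $HV$ in place of $V$.

Assume $|\phi|_1=1$ and put $\Phi=\sum_{r,s}\sum_{n\ne0}\beta_{rs}\chi(r)\Phi_{r,s,n}$. On its support, $0<|c|\le2C\sqrt{2He^t}$ and $|d/c|\le2D/C$. By \eqref{eq:poisson}, Lemma \ref{le:count} and Cauchy--Schwarz,
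\[
\|\cT P^\sharp_t\phi\|^2\ll(1+HVe^t)\int_{\Gamma_\infty\bs G}|\Phi|^2\dd g.
\]
The bounds on support and variation in the proof of Lemma \ref{le:triv} give $\phi_{t,n}\ll e^{-t/2}\min\{W,1/|n|\}$. The function $|\Phi_{r,s,n}|$ depends only on $(c,d)$ and is supported on an area $O(CDe^tr/s)$. For such functions the measure on $\Gamma_\infty\bs G$ is $q_1\dd c\dd d$. Since $q_1CD=X/W$, we get
\[
\int_{\Gamma_\infty\bs G}|\Phi_{r,s,n}|^2\dd g\ll XW\min\Big\{1,\frac1{Ws|n|}\Big\}^2.
\]
Moreover $\Phi_{r,s,n}(\rn[u]g)=e^{2\pi inru/q_1}\Phi_{r,s,n}(g)$, so terms with different values of $nr$ are orthogonal. Let $\omega(n)$ count the positive divisors of $n$ up to $2H$, so that $\omega(nr)\ll H^\eps\omega(n)$ for $r\le2H$. Applying Cauchy--Schwarz with weights $1/s$ to the terms with a given value of $nr$, we obtain
\[
\int_{\Gamma_\infty\bs G}|\Phi|^2\dd g\ll H^\eps X\sum_{r,s}|\beta_{rs}|^2\,Ws\sum_{n\ge1}\omega(n)\min\Big\{1,\frac1{Wsn}\Big\}^2.
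\]
For every $L>0$ we have $\sum_{n\ge1}\min\{1,L/n\}^2\le2L$. The sum over $n$ is therefore at most $\sum_{\ell\le2H}2/(Ws\ell)$, and \eqref{eq:trivH} follows from the divisor bound.\qed

\subsection{Proof of Theorem \ref{thm:det}}
Let $\gcd(h,kq)=1$. The rows of $g\in\MM_{h,k}$ lie in exactly one sublattice of index $k$ in $\Z^2$. Hence $g=m\tau$ with integer matrices of determinants $h$ and $k$, uniquely up to $(m,\tau)\mapsto(m\gamma^{-1},\gamma\tau)$ with $\gamma\in\SL(\Z)$. As $m$ is invertible modulo $k$, the gcd conditions on $g$ and on $\tau$ are equivalent. By \eqref{eq:hermite}, each $g$ thus arises exactly once as $m$ runs over $\Delta_h$ and $\tau$ over representatives of $\Gamma\bs\MM_{1,k}$. Since $\cT_h1=\sigma_1(h)/\sqrt h$ for principal $\chi$, this gives
\[
\mathcal E(h,k)=\xi_h\sqrt h\sum_{\tau\in\Gamma\bs\MM_{1,k}}\alpha(\tau)\,(\cT_h\Pi P[F])(\tau/\sqrt k).
\]

Let $\cM=\bigcup_{K\le k\le2K}k^{-1/2}\MM_{1,k}$. The union is disjoint because the matrices in $\MM_{1,k}$ have coprime entries. For $\ell\ge1$ define
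\[
\alpha^{(\ell)}(\tau/\sqrt k)=\mathbf 1_{\ell\mid k}\lambda_k\alpha(\tau),\qquad\beta_h^{(\ell)}=\mathbf 1_{\ell\mid h}\mathbf 1_{\gcd(h,q)=1}\beta_h\xi_h\sqrt h,
\]
and let $\cK^{(\ell)}$ be the quantity $\cK$ for the weight $\alpha^{(\ell)}$ on $\cM$. We detect $\gcd(h,k)=1$ by $\sum_{\ell\mid h,\,\ell\mid k}\mu(\ell)$. Propositions \ref{prop:mean} and \ref{prop:hecke}, together with \eqref{eq:deriv}, bound the sum in the theorem by
\[
\ll\cL H^\eps\sqrt X\sum_\ell\sqrt{\cK^{(\ell)}}\,\cS(\beta^{(\ell)}).
\]
In $\cK^{(\ell)}$ we separate the pairs $(k_1,k_2)$ by the triangle inequality and multiply $g$ by $\sqrt{k_1/k_2}$. As $6\sqrt2<10$, the divisor bound gives $\sum_\ell\cK^{(\ell)}\ll K^{1+\eps}\cK_+$. It also gives $\sum_\ell\|\beta^{(\ell)}\|_p^2\ll H^{1+\eps}\|\beta\xi\|_p^2$ for $p=1,2$, and hence $\sum_\ell\cS(\beta^{(\ell)})^2\ll H^{1+\eps}\cS(\beta\xi)^2$. Cauchy--Schwarz in $\ell$ completes the proof.\qed

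\end{document}
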